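\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Soliton Resolution for NLS with a Potential]{Soliton Resolution for a Schr\"odinger Equation with a Potential and a Concentrated Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

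\begin{document}

\begin{abstract}
We determine the long time behavior of the 3d Schr\"odinger equation with an arbitrary bounded, compactly supported potential $V$ and a polynomial nonlinearity concentrated at a point. Every solution that stays bounded in the energy space splits into a free wave and a part that approaches solutions with finitely many time frequencies. If $-\Delta+V$ has at most one eigenvalue, then these are standing waves. With two eigenvalues, breathers can occur. No smallness, symmetry, repulsivity or genericity is assumed, and the nonlinearity may be focusing. As a special case, we prove global attraction to solitary waves for the 1d Schr\"odinger equation coupled to a nonlinear oscillator, a problem left open by the work of Komech and Komech.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
In \cite{Ho}, Hong proved scattering below the ground state for
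\begin{equation}\label{Hong}
i\partial_tu+\Delta u-Vu+|u|^2u=0,\quad x\in\R^3,
\end{equation}
when $V$ is repulsive. He asked whether repulsivity is needed. It enters only in the last step of his proof, where a virial identity excludes a solution that neither decays nor radiates. Behind this question stands the soliton resolution conjecture, which predicts that such solutions are standing waves, whatever the shape of $V$ and the size of the data. Both problems call for a rigidity theorem that does not depend on a favorable sign.

This paper proves such a theorem when the nonlinearity is concentrated at a point. The equation is
\begin{equation}\tag{$\textup{NLS}_{V,f}$}
\left\{\begin{aligned}
&i\partial_tu+\Delta u-Vu+q(t)\delta_0=0,\quad u(0)=u_0,\\
&u(t,x)=\frac{q(t)}{4\pi|x|}+f(|q(t)|^2)q(t)+o(1)\quad\textup{as }x\to0.
\end{aligned}\right.
\end{equation}
This is the standard point model of the nonlinear Schr\"odinger equation \cite{AT, ADFT, CFNT}. Our standing assumptions are that
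\begin{equation}\label{assume}
\begin{gathered}
V\in L^\infty(\R^3)\textup{ is real-valued and compactly supported,}\\
f\textup{ is a real polynomial of degree }n\geq1.
\end{gathered}
\end{equation}
The cubic equation corresponds to $n=1$. We write $\cH=-\Delta+V$.

The energy space is $X=H^1\oplus\C\frac{e^{-|x|}}{4\pi|x|}$. For $u\in X$, the \textit{charge} $q[u]$ is the coefficient of the singular term, and $u_\reg=u-\frac{q[u]}{4\pi|x|}$. We use the norms
$$\|u\|_{\dot X}=|q[u]|+\|\nabla u_\reg\|_{L^2},\qquad\|u\|_X=\|u\|_{L^2}+\|u\|_{\dot X}$$
and the form $\fa(u,v)=\la\nabla u_\reg,\nabla v_\reg\ra+\la Vu,v\ra$. The precise meaning of $(\textup{NLS}_{V,f})$ is that
\begin{equation}\label{weak}
i\frac{d}{dt}\la u(t),v\ra=\fa(u(t),v)+N(t)\overline{q[v]}\quad\textup{for all }v\in X,
\end{equation}
where $q(t)=q[u(t)]$ and $N(t)=f(|q(t)|^2)q(t)$. The problem is locally well-posed in $X$ (Lemma \ref{LWP}), and it conserves the mass and the energy,
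$$M[u]=\|u\|_{L^2}^2,\qquad E[u]=\tfrac12\fa(u,u)+\tfrac12F(|q[u]|^2),\qquad F(\rho)=\int_0^\rho f(s)ds.$$
We call a solution \textit{bounded} if it exists for all $t\geq0$ and $\sup_{t\geq0}\|u(t)\|_X<\infty$. If the leading coefficient of $f$ is positive, then every solution is bounded.

\subsection{Soliton resolution}
A \textit{standing wave} is a solution $e^{i\omega t}Q$ with $Q\in X$. We allow $Q=0$. To describe standing waves, let $G_\nu=(\cH+\nu)^{-1}\delta_0$ and define $m(\nu)$ by
$$G_\nu(x)=\frac1{4\pi|x|}+m(\nu)+o(1)\quad\textup{as }x\to0.$$
If $\omega>0$ and $-\omega$ is not an eigenvalue of $\cH$, then the nonzero standing waves of frequency $\omega$ are $ce^{i\omega t}G_\omega$ with $f(|c|^2)=m(\omega)$. When $V=0$, we have $m(\nu)=-\sqrt\nu/4\pi$.

Our first theorem holds for every potential.

\begin{theorem}[Resolution into finitely many frequencies]\label{thm:general}
Assume \eqref{assume}, and let $u(t)$ be a bounded solution. Then there exists $\psi^+\in H^1$ with the following property. Every sequence $t_k\to+\infty$ has a subsequence along which
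$$\|u(t_k+t)-e^{i(t_k+t)\Delta}\psi^+-U(t)\|_{\dot X}\to0\quad\textup{for all }t\in\R,$$
where $U$ is a solution to $(\textup{NLS}_{V,f})$ given by a finite sum
\begin{equation}\label{finite}
U(t)=\sum_{j=1}^Je^{i\omega_jt}\Phi_j,\qquad\omega_j\geq0,\ \Phi_j\in X.
\end{equation}
Moreover, $M[U]\leq M[u_0]$ and $E[U]=E[u_0]-\frac12\|\nabla\psi^+\|_{L^2}^2$.
\end{theorem}

The class of potentials in \cite{Ho} produces no eigenvalues. The next theorem allows one.

\begin{theorem}[Soliton resolution]\label{thm:resolution}
Assume \eqref{assume}, and suppose that $\cH$ has at most one eigenvalue. Let $u(t)$ be a bounded solution.\\
$(i)$ Every limit $U$ in Theorem \ref{thm:general} is a standing wave.\\
$(ii)$ Exclude the scale invariant case, in which both $m(\nu)\equiv-\sqrt\nu/4\pi$ and $f(\rho)=-\gamma\rho$ with $\gamma>0$. Then there exist a standing wave $e^{i\omega t}Q$ and a real-valued function $\theta(t)$ such that
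$$\lim_{t\to+\infty}\|u(t)-e^{i\theta(t)}Q-e^{it\Delta}\psi^+\|_{\dot X}=0.$$
\end{theorem}

The bound on the number of eigenvalues is sharp.

\begin{proposition}[Breathers]\label{prop:breather}
There are potentials for which $\cH$ has exactly two eigenvalues, and cubic nonlinearities of either sign, such that $(\textup{NLS}_{V,f})$ has a solution \eqref{finite} with four frequencies and nonconstant $|q(t)|$. Such solutions persist under small changes of $V$ (in $L^\infty$) and of the two coefficients of $f$.
\end{proposition}

\subsection{Criteria for scattering}
For $(\textup{NLS}_{V,f})$, Theorem \ref{thm:resolution} answers Hong's question: repulsivity is not needed, and standing waves are the only obstruction to scattering. As in \cite{Ho}, let $V_-=\min(V,0)$ and $\|V\|_{\mathcal K}=\sup_x\int\frac{|V(y)|}{|x-y|}dy$. In the next statement, $f(0)>m(0)$ says that the linearization at zero has no bound state or resonance.

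\begin{corollary}[Scattering]\label{cor:scattering}
Assume \eqref{assume}, $\|V_-\|_{\mathcal K}<4\pi$ and $f(0)>m(0)$. Let $u(t)$ be a bounded solution. If no nonzero standing wave satisfies both $M[Q]\leq M[u_0]$ and $E[Q]\leq E[u_0]$, then
$$\lim_{t\to+\infty}\|u(t)-e^{it\Delta}\psi^+\|_X=0.$$
In particular, if $f>m(0)$ on $[0,\infty)$, then every solution scatters.
\end{corollary}

The radial case with $V=0$ gives the following result on the line.

\begin{corollary}[Global attraction in 1d]\label{cor:1d}
Let $h$ be a nonconstant real polynomial, and let $\psi\in C([0,\infty);H^1(\R))$ be a solution to
\begin{equation}\label{1d}
i\partial_t\psi+\partial_x^2\psi=\delta_0\,h(|\psi(t,0)|^2)\psi(t,0)
\end{equation}
that is bounded in $H^1$. Then, for every $R>0$, the distance in $H^1(-R,R)$ from $\psi(t)$ to the set
$$\{0\}\cup\{ce^{-\kappa|x|}:\ \kappa>0,\ h(|c|^2)=-2\kappa\}$$
tends to zero as $t\to+\infty$. Unless $h(\rho)=-\gamma\rho$ with $\gamma>0$, the solution converges to a single element of this set up to a time dependent phase.
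\end{corollary}

For equations with a distributed nonlinearity and a trapping potential, convergence to standing waves is known for small data \cite{GNT} and for radial data of small mass \cite{N}. For large data, Tao \cite{T} constructed a compact attractor for radial defocusing equations in high dimensions, and Soffer--Stewart \cite{SS} separated a free wave from a weakly localized part in 1d. Neither work identifies the part that does not radiate. For point models, asymptotic stability of standing waves was studied in \cite{BKKS, ANO}.

The closest work is that of Komech--Komech \cite{KK1}, who proved global attraction for the Klein--Gordon analogue of \eqref{1d}. They show that a limit solution has no time frequencies in the continuous spectrum. Its frequencies then lie in a \emph{bounded} gap, and the Titchmarsh convolution theorem reduces them to one. For the Schr\"odinger equation the gap is a half-line, so that theorem does not apply, and the problem is listed as open in \cite{KoK}. Comech \cite{Co} showed for a large class of equations that compactness of the frequency set would suffice for rigidity. To our knowledge, such compactness has not been proved for a Schr\"odinger equation.

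We proceed in three steps.\\
\textbf{Step 1.} Remove the radiation, and show that the frequencies of every limit solution lie in $[0,\infty)$.\\
\textbf{Step 2.} Prove that the frequency set of such a solution is compact.\\
\textbf{Step 3.} Classify solutions with a compact frequency set.

Step 1 and the use of the Titchmarsh theorem in Step 3 follow \cite{KK1}, and the breathers are related to the examples in \cite{KK2}. The main new ingredient is Step 2. Both $q$ and $N$ extend holomorphically to the upper half of the complex time plane. Their quotient is real on the real axis, so it extends to a meromorphic function on $\C$. It follows that $q$ can have only algebraic singularities in the lower half-plane. At such a singularity, the equation would force $N$ to be more singular than $q$ by \emph{half} a power, which a meromorphic factor cannot achieve. Hence $q$ is entire. The idea that complex singularities obstruct breathers appears, in a formal perturbative setting, in Segur--Kruskal \cite{SK}.

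\begin{remark}
$(i)$ Our results concern $(\textup{NLS}_{V,f})$. They do not settle Hong's question for \eqref{Hong} itself, because there the nonlinear term of a limit solution need not have its frequencies in a half-line.\\
$(ii)$ The convergence in Theorems \ref{thm:general} and \ref{thm:resolution} is in the homogeneous energy norm. It accounts for all of the energy, and it implies convergence in $L^2_{\mathrm{loc}}$. Except in Corollary \ref{cor:scattering}, we do not claim convergence in $L^2(\R^3)$.
\end{remark}

\subsection{Organization of the paper}
\S 2 contains the linear and the local theory. Steps 1, 2 and 3 are carried out in \S 3, \S 4 and \S 5. In \S 6, we deduce Theorems \ref{thm:general} and \ref{thm:resolution} and Corollary \ref{cor:scattering}. The appendices treat breathers and the 1d equation.

\subsection{Notations}
We fix a ball $B$ containing the origin and the support of $V$. The finite set $\cE\subset[0,\infty)$ consists of all $e$ such that $-e$ is an eigenvalue of $\cH$. For a bounded function $g(t)$, scalar or $X$-valued, the \textit{frequency set} $\spec g$ is the support of its Fourier transform, with the convention $\spec e^{i\omega t}=\{\omega\}$. We write $\Lambda=-i\partial_t$ and $g^*(z)=\overline{g(\bar z)}$.

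\section{Preliminaries}

\subsection{Linear theory}
Applying the 1d Sobolev inequality to the spherical mean of $4\pi|x|u$, and the 3d one to $u_\reg$, we get
\begin{equation}\label{trace}
|q[u]|^2\leq8\pi\|u\|_{L^2}\|\nabla u_\reg\|_{L^2},\qquad\|u\|_{L^2(B)}\lesssim\|u\|_{\dot X}.
\end{equation}
Thus $\fa$ is a closed semibounded form on $X$, and it is continuous in the $\dot X$-norm. Let $\cA$ be its self-adjoint operator. If $u,v\in X$ and $\Delta u_\reg\in L^2$, then Green's formula gives
\begin{equation}\label{green}
\fa(u,v)=\la-\Delta u_\reg+Vu,v\ra-u_\reg(0)\overline{q[v]}.
\end{equation}
In particular, $\fa(G_\nu,v)+\nu\la G_\nu,v\ra=-m(\nu)\overline{q[v]}$. The resolvents of $\cA$ and $\cH$ differ by a rank one operator with range $\C G_\nu$.

Let $Y\subset L^2$ be the closed span of the functions $G_\nu$. It is a cyclic subspace for $\cA$, and $\cA=\cH$ on $Y^\perp$. The spectral theorem provides a measure $\mu$ on $\R$ and a map $u\mapsto u^\sharp$, unitary from $Y$ onto $L^2(\mu)$ and zero on $Y^\perp$, such that
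\begin{equation}\label{spectral}
(\cA u)^\sharp=\lambda u^\sharp,\qquad q[u]=\int u^\sharp d\mu\quad(u\in X),\qquad\int\frac{d\mu(\lambda)}{\lambda+\nu}=-\frac1{m(\nu)}.
\end{equation}
Equation \eqref{weak} says that the $Y^\perp$-component of $u$ evolves by $e^{-it\cA}$ and that
\begin{equation}\label{sharp}
i\partial_tu^\sharp(t,\lambda)=\lambda u^\sharp(t,\lambda)+N(t).
\end{equation}

\begin{lemma}[Spectral properties]\label{lem:spectral}
$(i)$ The function $m$ is meromorphic on $\C\setminus(-\infty,0]$, and $m'(\nu)=-\|G_\nu\|_{L^2}^2$ for $\nu\in(0,\infty)\setminus\cE$. Moreover, $m(\nu)+\sqrt\nu/4\pi$ is $O(1)$ as $|\nu|\to\infty$, and it tends to zero as $\nu\to+\infty$.\\
$(ii)$ For $\lambda>0$, the limit $m(-\lambda-i0)$ exists, is continuous in $\lambda$, and has positive imaginary part. On $(0,\infty)$, the measure $\mu$ has a continuous positive density $\varrho$, and $\sqrt\lambda\,\varrho(\lambda)\to4$ as $\lambda\to\infty$.\\
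$(iii)$ The spectral subspace of $\cA$ for $(-\infty,0]$ is finite dimensional, and $\cA$ is absolutely continuous on its orthogonal complement $L^2_{ac}$. For each $u_+\in X\cap L^2_{ac}$, there exists $\psi^+\in H^1$ such that $\fa(u_+,u_+)=\|\nabla\psi^+\|_{L^2}^2$ and
$$\lim_{t\to+\infty}\|e^{-it\cA}u_+-e^{it\Delta}\psi^+\|_X=0.$$
\end{lemma}

\begin{proof}
Let $G_\nu^0=e^{-\sqrt\nu|x|}/4\pi|x|$ and $R_0(\nu)=(-\Delta+\nu)^{-1}$. Then
$$G_\nu=G^0_\nu-R_0(\nu)VG_\nu,\qquad m(\nu)=-\frac{\sqrt\nu}{4\pi}-\int_{\R^3}G_\nu^0VG_\nu dx.$$
As an operator on $L^2(B)$, $R_0(\nu)$ has norm $O(|\nu|^{-1/2})$ \cite{Ag}. Hence $\|G_\nu\|_{L^2(B)}\lesssim\|G^0_\nu\|_{L^2(B)}$ for large $|\nu|$. Together with the resolvent identity, this gives $(i)$.

By the limiting absorption principle and the absence of positive eigenvalues \cite{Ag, RS}, $G_\nu$ has continuous boundary values in $L^2(B)$ on the negative axis. For $\nu=-\lambda-i0$, we have $G_\nu=(g(\frac x{|x|})+o(1))e^{i\sqrt\lambda|x|}/|x|$ at infinity, and Green's identity gives $\Im m(\nu)=\sqrt\lambda\,\|g\|_{L^2(S^2)}^2$. If $g=0$, then Rellich's lemma and unique continuation imply that $G_\nu=0$ on $\R^3\setminus\{0\}$, which is impossible. Since $\pi\varrho=\Im m/|m|^2$ by \eqref{spectral}, we obtain $(ii)$.

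The first assertion of $(iii)$ follows from $(ii)$ and the same assertion for $\cH$. The wave operators for the pair $(\cA,-\Delta)$ exist and are complete, by the Kato--Birman theorem and completeness for $\cH$ \cite{RS}. This gives $\psi^+$, the energy identity and convergence in $L^2$. If $u_+$ belongs to the domain of $\cA$, then the value of the quadratic form $\fa$ at $e^{-it\cA}u_+-e^{it\Delta}\psi^+$ is
$$\fa(u_+,u_+)-2\Re\la\cA e^{-it\cA}u_+,e^{it\Delta}\psi^+\ra+\|\nabla\psi^+\|_{L^2}^2+o(1),$$
which tends to zero. The general case follows by density.
\end{proof}

\subsection{Local theory}
A \textit{weak solution} is a weakly continuous, locally bounded $X$-valued function that satisfies \eqref{weak}. Its time derivative is locally bounded in $X^*$, so it is $\frac12$-H\"older continuous in $L^2$. By \eqref{trace},
\begin{equation}\label{holder}
|q(t)-q(s)|\leq C|t-s|^{1/4},
\end{equation}
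where $C$ depends only on $V$, $f$ and a bound for $\|u\|_X$. For $V=0$ and power nonlinearities, the next lemma is proved in \cite{ADFT}.

\begin{lemma}[Local well-posedness]\label{LWP}
For $u_0\in X$, there is a unique weak solution on a time interval whose length depends only on $\|u_0\|_X$. It is continuous in $X$, and it conserves mass and energy.
\end{lemma}

\begin{proof}
Modify $f$ smoothly so that it is constant for large $\rho$. Then $N$ is a Lipschitz function of $q$, and by \eqref{trace}, mass and energy control the $X$-norm. Project the equation onto the spectral subspace of $\cA$ for $(-\infty,R]$, solve the resulting Hamiltonian ODE, and let $R\to\infty$. By weak compactness and \eqref{holder}, we obtain a global bounded weak solution with constant mass and $E[u(t)]\leq E[u_0]$.

Consider two such solutions with the same data. Let $\tilde q(\nu)$ and $\tilde N(\nu)$ be the integrals over $t>0$ of $e^{-i\nu t}$ times the differences of their charges and of their nonlinear terms. By \eqref{spectral} and \eqref{sharp}, $\tilde q=\tilde N/m$ on the line $\Im\nu=-\Gamma$, and $|m|\gtrsim\sqrt\Gamma$ there for large $\Gamma$. Plancherel's theorem and the Lipschitz bound give $\tilde q=0$, which proves uniqueness. Reversing time, we see that the energy is conserved, and continuity in $X$ follows. By \eqref{holder}, the modification of $f$ plays no role for a short time.
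\end{proof}

\section{Construction of a Non-radiating Solution}

We say that a weak solution $U\in L^\infty(\R;X)$ is \textit{non-radiating} if $\spec U\subset[0,\infty)$.

\begin{proposition}[Asymptotic compactness]\label{prop:compact}
Let $u(t)$ be a bounded solution. Then there exists $u_+\in X\cap L^2_{ac}$ such that $v(t)=u(t)-e^{-it\cA}u_+$ has the following property. Every sequence $t_k\to+\infty$ has a subsequence along which $v(t_k+t)\to U(t)$ in $\dot X$ and weakly in $X$ for all $t\in\R$, where $U$ is a non-radiating solution.
\end{proposition}

\begin{proof}
Extend $N$ by zero to $t<0$. Choose $\chi\in C_c^\infty((\frac14,8))$ equal to one on $[\frac12,4]$. For $j\in\mathbb Z$, set
$$I_j=[2^j,2^{j+1}],\qquad\chi_j(\nu)=\chi(-2^{-j}\nu),\qquad N_j=\chi_j(\Lambda)N.$$
\textbf{(Step 1. The radiating frequencies of $N$)} By \eqref{sharp},
$$\int_0^Te^{is\lambda}N(s)ds=i\big(e^{iT\lambda}u^\sharp(T,\lambda)-u^\sharp(0,\lambda)\big).$$
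The right hand side is bounded in $L^2((1+|\lambda|)d\mu)$, uniformly in $T$. We apply Lemma \ref{lem:spectral} $(ii)$ and Plancherel's theorem to $N1_{[0,T]}$, and let $T\to\infty$. By Fatou's lemma,
\begin{equation}\label{Nj}
N_j\in L^2(\R)\textup{ for every }j,\qquad\sum_{j\geq0}2^{j/2}\|N_j\|_{L^2}^2<\infty.
\end{equation}
Since $N_j$ is Lipschitz, $N_j(t)\to0$ as $t\to+\infty$.\\
\textbf{(Step 2. Extraction of the radiation)} For $\lambda\in I_j$, define
$$K_\lambda=-\frac{1-\chi_j(\Lambda)}{\Lambda+\lambda}.$$
The symbol depends continuously on $\lambda\in I_j$ in $H^1(\R)$. Hence $K_\lambda$ is convolution with a kernel that depends continuously on $\lambda$ in $L^1(\R)$. By scaling, its $L^1$-norm is $O(2^{-j})$. In particular, $\{K_\lambda N(t):t\geq0\}$ is precompact in $C(I_j)$.

By \eqref{sharp}, the function $r=u^\sharp-K_\lambda N$ satisfies $\partial_t(e^{it\lambda}r)=-ie^{it\lambda}N_j$ for $t>0$. By Plancherel's theorem, $e^{it\lambda}r$ converges in $L^2(I_j)$ to some $w_+$, and
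\begin{equation}\label{error}
\|u^\sharp(t)-e^{-it\lambda}w_+-K_\lambda N(t)\|_{L^2(I_j,d\lambda)}^2\leq2\pi\|N_j\|_{L^2(t,\infty)}^2.
\end{equation}
This defines $w_+$ on $(0,\infty)$. By the Riemann--Lebesgue lemma, $e^{it\lambda}K_\lambda N(t)\rightharpoonup0$ in $L^2(I_j)$. So $w_+$ is the weak limit of $e^{it\lambda}u^\sharp(t)$, and it belongs to $L^2((1+\lambda)d\mu)$. Define $u_+\in X\cap L^2_{ac}$ by requiring that $u_+^\sharp=w_+$, and that $u_+$ and $u_0$ have the same component in $Y^\perp\cap L^2_{ac}$. Then $v(t)$ is bounded in $X$ and has no component in $Y^\perp\cap L^2_{ac}$.\\
\textbf{(Step 3. Compactness)} We split $v(t)$ according to the spectrum of $\cA$. The part in $(-\infty,0]$ lies in a finite dimensional space. On each $I_j$, the function $v^\sharp(t)$ is asymptotically precompact by \eqref{error}. For $j\geq0$,
$$\int_{I_j}(1+\lambda)|v^\sharp(t)|^2d\mu\lesssim2^{-j/2}+2^{j/2}\|N_j\|_{L^2}^2,$$
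which is summable by \eqref{Nj}. It remains to consider $v_\delta=1_{(0,\delta]}(\cA)v$. We have
$$\|v_\delta\|_{\dot X}^2\lesssim\delta\|v\|_{L^2}^2+\|v_\delta\|_{L^2(B)}^2+|q[v_\delta]|^2.$$
The charge and the restriction to $L^2(B)$ are compact operators on $X$, and $1_{(0,\delta]}(\cA)\to0$ strongly. Thus the right hand side tends to zero with $\delta$, uniformly in $t$. We conclude that $\{v(t_k)\}$ has a subsequence that is Cauchy in $\dot X$ whenever $t_k\to+\infty$.\\
\textbf{(Step 4. The limit)} By \eqref{weak}, \eqref{holder} and the Arzel\`a--Ascoli theorem, along a subsequence $u(t_k+t)\rightharpoonup U(t)$ in $X$ for every $t$, and the charges converge locally uniformly. Thus $U$ is a bounded weak solution. Since $e^{-it\cA}u_+\rightharpoonup0$, Step 3 shows that $v(t_k+t)\to U(t)$ in $\dot X$.

Let $N_U$ be the nonlinear term of $U$. By Step 1, $\chi_j(\Lambda)N_U=0$ for all $j$, so that $\spec N_U\subset[0,\infty)$. By \eqref{error}, $U^\sharp(t,\lambda)=K_\lambda N_U(t)$ for $\lambda>0$. Hence the $L^2_{ac}$-component of $U$ has its frequencies in $[0,\infty)$. Finally, if $\cA\phi=\lambda\phi$ with $\lambda\leq0$, then $(\Lambda+\lambda)\la U,\phi\ra=-N_U\overline{q[\phi]}$. The symbol $\nu+\lambda$ does not vanish for $\nu<0$, so the same is true of $\la U,\phi\ra$.
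\end{proof}

\section{Compactness of the Frequency Set}

From now on, $q$ and $N$ denote the charge and the nonlinear term of a non-radiating solution $U$. By \eqref{weak}, $\spec q$ and $\spec N$ are contained in $\spec U$. Therefore the Poisson integrals of $U$, $q$ and $N$ are bounded holomorphic functions on $\Im z>0$. We denote them by the same letters. In this section, we prove the key proposition.

\begin{proposition}[Compact frequency set]\label{prop:entire}
The charge of a non-radiating solution is an entire function of exponential type. Consequently, $\spec q$ is compact.
\end{proposition}

\subsection{An Abel equation in imaginary time}
Let $k(s)=\int e^{-s\lambda}d\mu(\lambda)$. It is positive and continuous for $s>0$, and by Lemma \ref{lem:spectral} $(ii)$,
\begin{equation}\label{k}
\lim_{s\to0}\sqrt s\,k(s)=4\sqrt\pi.
\end{equation}
For $L>0$, the function $h_L(z)=q[e^{-L\cA}U(z+iL)]$ is holomorphic on $\Im z>-L$. It is bounded there, uniformly in $L\leq1$.

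\begin{lemma}[Abel equation]
For $L>0$ and $\Im z\geq0$,
\begin{equation}\label{abel}
q(z)=h_L(z)-\int_0^Lk(s)N(z+is)ds.
\end{equation}
\end{lemma}

\begin{proof}
The linear relation \eqref{sharp} between $U^\sharp$ and $N$ extends to the upper half-plane. On a vertical line, it reads
$$\partial_s\big(e^{-s\lambda}U^\sharp(z+is,\lambda)\big)=e^{-s\lambda}N(z+is).$$
We integrate over $s\in[0,L]$ and then with respect to $\mu$. Real $z$ are reached by continuity.
\end{proof}

\subsection{Continuation across the real axis}
The next lemma uses a familiar contraction argument for analyticity in time (compare \cite{HaR}).

\begin{lemma}[Analyticity]\label{lem:strip}
There exists $L>0$ such that $q$ extends holomorphically to $\Im z>-L$.
\end{lemma}

\begin{proof}
Let $P_s$ be the Poisson kernel and $\kappa_L=\int_0^Lk(s)P_sds$. Then $\|\kappa_L\|_{L^1(\R)}\to0$ as $L\to0$. By \eqref{abel}, the restriction of $q$ to $\R$ is a fixed point of
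$$p\mapsto h_L-\kappa_L*\big(f(pp^*)p\big).$$
Fix $R>\|q\|_{L^\infty}+\sup_{L\leq1}\|h_L\|_{L^\infty}$. For small $L$, this map is a contraction on the closed ball of radius $R$ in $L^\infty(\R)$. Taking the convolution along horizontal lines, we see that it is also a contraction on the closed ball of radius $R$ in the space of bounded holomorphic functions on $|\Im z|<L$. By uniqueness, the two fixed points agree on $\R$.
\end{proof}

\subsection{Absence of complex singularities}
\begin{proof}[Proof of Proposition \ref{prop:entire}]
We may assume that $q\not\equiv0$. The quotient $W=N/q$ is meromorphic in the upper half-plane. By Lemma \ref{lem:strip},
\begin{equation}\label{W}
W=f(qq^*)
\end{equation}
near the real axis, so $W$ is holomorphic there and real on $\R$. By reflection, \emph{$W$ is meromorphic on all of $\C$.} Note also that $q^*$ is holomorphic in the lower half-plane.\\
\textbf{(Step 1. Singularities are algebraic)} We continue $q$ downward along a vertical line. Suppose that the continuation first fails at a point $z_0$, with $\Im z_0<0$. On the open ray above $z_0$, we continue $N$ as $Wq$. Identity \eqref{W} persists on the part of the ray in the lower half-plane, so $N$ is holomorphic along the ray. Set
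$$\alpha(\epsilon)=q(z_0+i\epsilon),\qquad\beta(\epsilon)=N(z_0+i\epsilon)=W(z_0+i\epsilon)\alpha(\epsilon).$$
Fix $L>|\Im z_0|$. Both sides of \eqref{abel} are real analytic along the ray. Hence
\begin{equation}\label{ray}
\alpha(\epsilon)=h_L(z_0+i\epsilon)-\int_0^Lk(s)\beta(\epsilon+s)ds\quad\textup{for all }\epsilon>0,
\end{equation}
and the first term on the right is analytic at $\epsilon=0$.

By \eqref{W}, $qq^*$ solves a polynomial equation with coefficients that are meromorphic at $z_0$, and $q^*\not\equiv0$ is holomorphic at $z_0$. Therefore $\alpha(\epsilon)$ has a convergent Puiseux expansion at $\epsilon=0$, with finitely many negative powers. It is not a power series, because otherwise $q$ would continue through $z_0$.

We shall use the following consequence of \eqref{k} and dominated convergence. If $\sigma>0$, $g$ is continuous on $(0,L+1]$ and $g(\epsilon)=O(\epsilon^{-\sigma})$, then
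\begin{equation}\label{gain}
\int_0^Lk(s)g(\epsilon+s)ds=o(\epsilon^{-\sigma})\quad\textup{as }\epsilon\to0.
\end{equation}
\textbf{(Step 2. $\alpha$ is bounded near $0$)} Otherwise, $\epsilon^\sigma\alpha(\epsilon)\to c\neq0$ for some $\sigma>0$. If $W$ is holomorphic at $z_0$, then $\beta=O(\epsilon^{-\sigma})$, and \eqref{ray} contradicts \eqref{gain}. So $W$ has a pole of some order $l\geq1$ at $z_0$, and $\epsilon^{\sigma+l}\beta(\epsilon)\to c'\neq0$. Substituting $s=\epsilon s'$ and using \eqref{k}, we find that
$$\epsilon^{\sigma+l-\frac12}\int_0^Lk(s)\beta(\epsilon+s)ds\to4\sqrt\pi\,c'\int_0^\infty\frac{ds'}{\sqrt{s'}(1+s')^{\sigma+l}}\neq0.$$
Now \eqref{ray} forces $l=\frac12$, which is impossible.\\
\textbf{(Step 3. There is no branch point)} By Step 2 and \eqref{W}, $W$ is holomorphic at $z_0$. Let $\tau>0$ be the least non-integer exponent in the expansion of $\alpha$, and let $j$ be the integer with $j-1<\tau<j$. Then $\epsilon^{j-\tau}\alpha^{(j)}(\epsilon)$ has a nonzero limit, while $\beta^{(j)}(\epsilon)=O(\epsilon^{\tau-j})$. Differentiating \eqref{ray} $j$ times, we again contradict \eqref{gain}.

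Thus $q$ continues along every vertical line. The continuations along nearby lines agree, so $q$ is entire.\\
\textbf{(Step 4. Growth)} Since $f$ is a nonconstant polynomial, $|\rho|\lesssim1+|f(\rho)|$ for all $\rho\in\C$. By \eqref{W}, it follows that
$$|q^2q^*|\lesssim|q|+|N|\lesssim1\quad\textup{on }\Im z>0.$$
Hence $q^*=(q^2q^*)/q^2$ is a quotient of bounded holomorphic functions on the upper half-plane. In other words, $q$ is of bounded type in both half-planes. By Krein's theorem \cite[Chapter 6]{RR}, an entire function with this property has exponential type. As $q$ is bounded on $\R$, the Paley--Wiener--Schwartz theorem shows that $\spec q$ is compact.
\end{proof}

\section{Classification of Non-radiating Solutions}

We recall two standard facts. A bounded function with a finite frequency set is a trigonometric polynomial. If $g_1$ and $g_2$ are nonzero and bounded, with compact frequency sets, then the convex hull of $\spec(g_1g_2)$ is the sum of the convex hulls of $\spec g_1$ and $\spec g_2$. The latter is the Titchmarsh theorem \cite[Theorem 4.3.3]{Hor}.

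\begin{proposition}[Liouville theorem]\label{prop:liouville}
Every non-radiating solution has the form \eqref{finite}. If $\cH$ has at most one eigenvalue, then it is a standing wave.
\end{proposition}

\begin{proof}
\textbf{(Step 1. Frequencies outside $\spec q$)} Let $\chi\in C_c^\infty(\R\setminus\spec q)$. Then $\chi(\Lambda)U$ has zero charge, so it takes values in $H^1$. Testing \eqref{weak} with $v\in H^1$, we get $\chi(\Lambda)U(t)=e^{-it\cH}\phi$ for some $\phi\in H^1$. Since its frequencies are nonnegative, $\phi$ lies in the spectral subspace of $\cH$ for $(-\infty,0]$. Therefore,
\begin{equation}\label{inclusion}
\spec N\subset\spec U\subset\spec q\cup\cE.
\end{equation}
For the first assertion, it thus suffices to show that $\spec q$ is finite.\\
\textbf{(Step 2. The extreme frequencies)} Suppose that $\spec q$ has more than one point. By Proposition \ref{prop:entire}, its convex hull is an interval $[a,b]$ of finite length $\ell>0$. By the Titchmarsh theorem, the convex hull of $\spec(|q|^{2j}q)$ is $[a-j\ell,b+j\ell]$. The term of highest degree in $N$ shows that $a-n\ell$ and $b+n\ell$ belong to $\spec N$. By \eqref{inclusion},
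\begin{equation}\label{two}
a-n\ell\in\cE\quad\textup{and}\quad b+n\ell\in\cE.
\end{equation}
\textbf{(Step 3. Finiteness)} We continue to assume that $\ell>0$. By \eqref{inclusion}, we can write $|q|^{2n}q=T+S$, where $T$ is a trigonometric polynomial with extreme frequencies $a-n\ell$ and $b+n\ell$, and $S$ is bounded with
$$\spec S\subset[a-(n-1)\ell,\,b+(n-1)\ell].$$
Consider the entire functions $A=e^{-ibz}q$ and $D=e^{iaz}q^*$ at $z=t-iy$, as $y\to+\infty$. The above identity and its conjugate give, uniformly in $t$,
$$A^{n+1}D^n=T_1+O(e^{-\ell y}),\qquad A^nD^{n+1}=T_2+O(e^{-\ell y}).$$
Here each of $T_1$ and $T_2$ is a nonzero constant plus a finite combination of exponentials $e^{-i\eta z}$ with $\eta>0$. We have
$$A^{2n+1}=(A^{n+1}D^n)^{n+1}(A^nD^{n+1})^{-n}.$$
For large $y$, we take the root of order $2n+1$ and expand by the binomial series. Only finitely many sums of the exponents $\eta$ are less than $\ell$. Hence $A=T_3+O(e^{-\ell y})$, where $T_3$ is a finite combination of exponentials $e^{-i\eta z}$ with $0\leq\eta<\ell$.

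The entire function $e^{i\ell z}(A-T_3)$ is therefore bounded in the lower half-plane. Its frequencies lie in $[0,\ell]$, so it is bounded in the upper half-plane too. It is thus constant, and $q$ is a trigonometric polynomial.\\
\textbf{(Step 4. At most one eigenvalue)} In this case \eqref{two} is impossible, so $q=ce^{i\omega t}$ and $N=f(|c|^2)q$, where $c$ may be zero. Suppose that $U$ has a nonzero component $e^{iet}\phi$ with zero charge. Then $\phi$ is an eigenfunction of $\cH$. By \eqref{weak} and \eqref{green}, the coefficient of $e^{iet}$ in $N$ is $\phi(0)$, and this coefficient vanishes together with that of $q$. But $-e$ is the lowest eigenvalue of $\cH$, so $\phi$ has no zeros. This contradiction shows that $U=e^{i\omega t}Q$.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $u_+$ be given by Proposition \ref{prop:compact}, and let $\psi^+$ be given by Lemma \ref{lem:spectral} $(iii)$. The convergence and the form of $U$ follow from Propositions \ref{prop:compact} and \ref{prop:liouville}. Since $u(t_k)\rightharpoonup U(0)$, we have $M[U]\leq M[u_0]$. Moreover,
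$$u(t_k)=U(0)+e^{-it_k\cA}u_++o(1)\quad\textup{in }\dot X,$$
and the second term tends weakly to zero in $X$. Expanding the energy, we obtain $E[u_0]=E[U]+\frac12\fa(u_+,u_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolution}]
Part $(i)$ follows from Proposition \ref{prop:liouville}. For $(ii)$, let $\Omega$ be the set of limit points of $u(t)-e^{it\Delta}\psi^+$ in $\dot X$ as $t\to+\infty$. It is compact and connected, and it consists of standing wave profiles with a common energy $E_*$. We must show that it lies in one circle $\{e^{i\theta}Q\}$.

Let $e^{i\omega t}Q\neq0$ be a standing wave with $\omega\geq0$, and set $c=q[Q]$ and $\rho=|c|^2$. By Step 4 above, $c\neq0$. Since $(\cH+\omega)Q=c\delta_0$ and an eigenfunction of $\cH$ cannot vanish at the origin, $\omega\notin\cE$. Hence $Q$ is determined by $c$ and $\omega$. If $\omega=0$, then the condition at the origin prescribes $f(\rho)$, which leaves finitely many values of $\rho$. If $\omega>0$, then $Q=cG_\omega$ and $M[Q]=-\rho m'(\omega)$. Testing \eqref{weak} with $Q$, we get
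\begin{equation}\label{branch}
f(\rho)=m(\omega),\qquad2E[Q]=F(\rho)-\rho f(\rho)+\omega\rho\,m'(\omega).
\end{equation}
Since $m$ is strictly decreasing on each component of $(0,\infty)\setminus\cE$, each value of $\rho$ corresponds to finitely many circles. By connectedness, we are done if $\rho$ is constant on $\Omega$.

Suppose that it is not. Then uncountably many pairs $(\rho,\omega)$, with $\rho>0$ and $\omega\in(0,\infty)\setminus\cE$, satisfy \eqref{branch} with $E[Q]=E_*$. One of them is an accumulation point of the others. Near it, the first equation defines a nonconstant analytic function $\omega(\rho)$, and the second then holds identically. Differentiating and using $f'(\rho)=m'(\omega)\omega'(\rho)$, we find that $\rho\,m'(\omega(\rho))$ is a constant $-M_*<0$. By analytic continuation,
$$f\big(-M_*/m'(\nu)\big)=m(\nu)\quad\textup{for all large }\nu>0.$$
By Lemma \ref{lem:spectral} $(i)$ and Cauchy's estimate, both $-m(\nu)$ and $-1/m'(\nu)$ are asymptotic to positive multiples of $\sqrt\nu$. Hence $f(\rho)=f_0-\gamma\rho$ with $\gamma>0$. It follows that $(m-f_0)m'=\gamma M_*$, so $(m-f_0)^2$ is an affine function of $\nu$. The asymptotics of $m$ give $f_0=0$ and $m(\nu)=-\sqrt{\nu+\nu_0}/4\pi$. Here $\nu_0\geq0$ because $m$ is meromorphic off $(-\infty,0]$, and $\nu_0\leq0$ by Lemma \ref{lem:spectral} $(ii)$. This is the excluded case.
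\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scattering}]
By \cite[Lemma A.1]{Ho}, $\cH\geq-c\Delta$ for some $c>0$. Thus $\cH$ has no eigenvalue and no resonance at zero, and $m$ is continuous at $\nu=0$. By Theorems \ref{thm:general} and \ref{thm:resolution} $(i)$, every limit $U$ vanishes. Hence $u(t)-e^{it\Delta}\psi^+\to0$ in $\dot X$, and $q(t)\to0$.

For convergence in $L^2$, let $\cA_0$ be the operator of the form $\fa(u,u)+f(0)|q[u]|^2$. Then \eqref{spectral} holds for $\cA_0$ with a measure $\mu_0$ such that
$$\int\frac{d\mu_0(\lambda)}{\lambda+\nu}=\frac1{f(0)-m(\nu)}.$$
Since $f(0)>m(0)$, Lemma \ref{lem:spectral} shows that this function is bounded on $\C\setminus(-\infty,0]$. In particular, $\mu_0$ has a bounded density and $\cA_0$ is absolutely continuous. Put $N_0=N-f(0)q=O(|q|^3)$. Duhamel's formula for $\cA_0$ and Plancherel's theorem give
$$\|q\|_{L^2(T,T')}\lesssim\|u(T)\|_{L^2}+\|N_0\|_{L^2(T,T')}.$$
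For large $T$, the last term can be absorbed. Hence $q$ and $N_0$ belong to $L^2(T,\infty)$, and by Plancherel's theorem again, $e^{it\cA_0}u(t)$ converges in $L^2$. The wave operators for $(\cA_0,-\Delta)$ are complete, so $e^{-it\Delta}u(t)$ converges in $L^2$. Its weak limit is $\psi^+$.

Finally, if $f>m(0)$ on $[0,\infty)$, then the leading coefficient of $f$ is positive, so every solution is bounded. There are no nonzero standing waves, since $m(\omega)\leq m(0)$ for $\omega\geq0$.
\end{proof}

\appendix

\section{Breathers}

\begin{proof}[Proof of Proposition \ref{prop:breather}]
Take a potential for which $\cH$ has exactly two eigenvalues $-e_1<-e_2<0$, both simple. Two distant wells that carry one bound state each are an example. After a translation of $V$, we can normalize the eigenfunctions by $\phi_1(0)=\phi_2(0)=1$. Let $f(\rho)=f_0+\gamma\rho$ and
$$a=\frac{e_1+2e_2}3,\qquad b=\frac{2e_1+e_2}3,$$
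so that $2b-a=e_1$ and $2a-b=e_2$. For $A,D>0$, set
$$U=Ae^{iat}G_a+De^{ibt}G_b+\gamma AD^2e^{ie_1t}\phi_1+\gamma A^2De^{ie_2t}\phi_2.$$
This function has charge $q=Ae^{iat}+De^{ibt}$, and it solves the first equation in $(\textup{NLS}_{V,f})$. Comparing the four frequencies in $U_\reg(t,0)=f(|q|^2)q$, we see that the condition at the origin holds if and only if
$$f_0+\gamma(A^2+2D^2)=m(a),\qquad f_0+\gamma(2A^2+D^2)=m(b).$$
These equations are equivalent to
$$3\gamma A^2=2m(b)-m(a)-f_0,\qquad3\gamma D^2=2m(a)-m(b)-f_0.$$
They can be solved whenever $\gamma\neq0$ and $f_0$ is large with $\gamma f_0<0$. The construction uses only two simple eigenvalues, $a,b\notin\cE$, $\phi_j(0)\neq0$ and two strict inequalities. All of these conditions are open.
\end{proof}

\section{The Equation on the Line}

\begin{proof}[Proof of Corollary \ref{cor:1d}]
The odd part of $\psi$ solves the free equation, so it tends to zero in $H^1(-R,R)$. Let $\psi_e$ be the even part, and set $u(t,x)=\psi_e(t,|x|)/4\pi|x|$ on $\R^3$. Then
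$$q[u]=\psi(0),\qquad\|u\|_{L^2}^2=\frac1{4\pi}\int_0^\infty|\psi_e|^2dr,\qquad\|\nabla u_\reg\|_{L^2}^2=\frac1{4\pi}\int_0^\infty|\partial_r\psi_e|^2dr.$$
By polarization, $u$ is a bounded solution to $(\textup{NLS}_{V,f})$ with $V=0$ and $f=h/8\pi$. The nonzero standing waves are $ce^{i\kappa^2t}e^{-\kappa|x|}/4\pi|x|$ with $\kappa>0$ and $h(|c|^2)=-2\kappa$. We apply Theorem \ref{thm:resolution} and take spherical means. Since $e^{it\Delta}\psi^+\to0$ in $H^1_{\mathrm{loc}}$, the corollary follows.
\end{proof}

\end{document}
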